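# The critical exponent of 3D lattice walks has no closed form

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical exponent of excursions in the octant is governed by the principal Dirichlet eigenvalue of a spherical triangle. This eigenvalue is known for birectangular triangles and for three sporadic ones, and it is widely believed that no general formula exists. We prove this, together with a stronger statement: as functions of the three angles, the Dirichlet eigenvalues and all their partial derivatives are algebraically independent. It follows that no eigenvalue is given by a finite formula, explicit or implicit, in arbitrary analytic functions of two variables, even if the formula may use the other eigenvalues. The principal eigenvalue remains differentially transcendental when one angle is frozen, in particular for right triangles. The proof continues the eigenvalues analytically to triangles with very large angles, expands them near a digon, and reduces the problem to Hölder's theorem for the functions $\Gamma(np)$.

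## 1. Introduction

### Context

Consider walks confined to $\mathbb N^3$, with a finite, possibly weighted, step set. Under the usual irreducibility hypotheses, Denisov and Wachtel [8] proved that the number of excursions of length $n$ behaves like $\varkappa\rho^nn^{-\lambda}$, up to periodicity. The growth rate $\rho$ is the minimum of an explicit Laurent polynomial, while the exponent $\lambda$ comes from spectral geometry.

Remove the drift and let $c_{12},c_{13},c_{23}$ be the correlation coefficients of the steps. Let $T$ be the spherical triangle whose angles $\alpha,\beta,\gamma$ are the numbers $\arccos(-c_{ij})$, see [4]. Write its Dirichlet eigenvalues $0<\lambda_1<\lambda_2\le\cdots$ as
$$\lambda_k=\nu_k(\nu_k+1),\qquad \nu_k>0 .$$
Then
$$\lambda=\nu_1+\tfrac32. \tag{1}$$

In the quadrant, the exponent is the elementary function $1+\pi/\arccos(-c)$ of the single correlation coefficient $c$. Bostan, Raschel and Salvy [5] used this formula to prove that 51 excursion series are not D-finite. The same programme in dimension three was started by Bogosel, Perrollaz, Raschel and Trotignon [4], and its main obstacle is the lack of a formula for $\nu_1$.

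### Known formulas for the exponent

For the birectangular triangle $(\frac\pi2,\frac\pi2,\gamma)$ one has $\nu_1=1+\pi/\gamma$ [19]. The spectrum is also known for the triangles $(\frac\pi2,\frac\pi3,\frac\pi r)$ with $r=3,4,5$ [2], and $\nu_1$ is known for Weyl chambers in every dimension [9]. For other triangles there are numerical values [4], certified enclosures [6], and first-order variations at the triangle with three right angles [11, 18].

The papers [4, 9, 11] all express the view that a general closed form does not exist. To our knowledge this has not been proved, under any precise meaning of the term.

### Contributions of the present work

**Section 2** recalls the notion of differential independence and defines closed forms. The definition is generous: any analytic function of two variables is allowed as a building block.

**Section 3** states the results. The main one, Theorem 5, says that there is no algebraic differential relation at all among $\lambda_1,\lambda_2,\dots$ as functions of $(\alpha,\beta,\gamma)$. In particular the exponent (1) has no closed form.

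**Sections 4 and 5** contain the analysis. We look at a digon with one tip cut off, and continue its eigenvalues to large values of the opening angle $\pi/p$. In that regime, arbitrarily many terms of their expansion in the size of the cut can be computed. The coefficients involve the functions $\Gamma(np)$ for all $n\ge1$.

**Section 6** is algebraic. The functions $\Gamma(np)$ can be deformed independently of each other without destroying a differential relation. This produces too many solutions of the linearized relation. **Section 7** concludes the proofs.

**Section 8** treats higher dimensions and hyperbolic triangles, and lists what remains open. Our results concern the exponent as a function of the model. They do not decide whether a particular value, such as the exponent of the 3D Kreweras model, is rational.

Several tools are borrowed. The link between superpositions and algebraic partial differential equations is due to Ostrowski [17]. The Gamma function enters through the extension of Hölder's theorem [13] found in [10]. Matching an inner and an outer expansion near a perturbed corner is classical [15], and Schwarz–Christoffel maps are used to expand eigenvalues of regular polygons in [3].

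### Brownian motion and corner singularities

The numbers $\nu_k$ also govern the heat kernel of a trihedral cone [1] and the singularities of harmonic functions at a trihedral vertex [7]. Our theorems apply to these exponents without change.

## 2. Preliminaries

### 2.1. The space of triangles

The angles of spherical triangles fill the open tetrahedron
$$\mathcal T=\{\alpha+\beta+\gamma>\pi,\ \ \beta+\gamma<\pi+\alpha,\ \ \alpha+\gamma<\pi+\beta,\ \ \alpha+\beta<\pi+\gamma\}.$$
A linear map sends each triangle to a fixed one, carrying a metric that depends analytically on the angles. By analytic perturbation theory [14, Ch. VII], if $\lambda_n(T)<\lambda_{n+1}(T)$, then the elementary symmetric functions of $\lambda_1,\dots,\lambda_n$ are analytic near $T$. Simple eigenvalues are analytic, and $\lambda_1$ is analytic on the whole of $\mathcal T$.

### 2.2. Differential independence and closed forms

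**Definition 1.** Let $f=(f_1,\dots,f_n)$ be analytic functions of $d$ variables on a connected open set. They are *differentially independent* if the family of all their partial derivatives, including those of order $0$, is algebraically independent over $\mathbb C$. For $n=1$ we say *differentially transcendental*. We denote by $\tau_s(f)$ the transcendence degree over $\mathbb C$ of the derivatives of order at most $s$.

By the identity theorem, these notions can be tested near any one point.

**Definition 2.** An analytic function $\Phi$, of any number of variables, is *admissible* if $\tau_s(\Phi)=O(s^2)$. A function $f$ has a *closed form* on an open set if it is a component of an analytic solution $u=(u_1,\dots,u_M)$ of a system
$$\Phi_i(v,u)=0\quad(1\le i\le M),\qquad \det(\partial\Phi_i/\partial u_j)(v,u)\ne0, \tag{2}$$
where the $\Phi_i$ are admissible and $v$ is the list of the variables. If $v$ also contains finitely many derivatives of functions $g_1,\dots,g_n$, we speak of a closed form *in terms of* $g_1,\dots,g_n$.

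Two comments are in order.

* Every analytic function of one or two variables is admissible. This includes the arithmetic operations, $\Gamma$, $\zeta$, $J_\nu(x)$, the zeros of $J_\nu$ and theta functions. Algebraic and D-finite functions of any number of variables are admissible too. By Lemma 3(a) below, so is every function of three variables that satisfies an algebraic differential equation, such as the Legendre function $P_\nu^\mu(x)$.
* A finite formula built from admissible functions, by composition and by taking simple roots of equations, takes the form (2) once its subexpressions are named.

The next lemma is standard. Its proof is recalled in Appendix A.

**Lemma 3.** *Let $f=(f_1,\dots,f_n)$ be analytic functions of $d$ variables.*

*(a) If $f$ satisfies a non-trivial algebraic differential relation with coefficients rational in the variables, then $\tau_s(f)\le(n-1)\binom{s+d}{d}+O(s^{d-1})$. Hence $f$ is differentially independent if and only if $\tau_s(f)\sim ns^d/d!$.*

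*(b) Differential independence is unchanged when $f$ is replaced by $Q(f)$, where $Q$ is a polynomial map whose Jacobian does not vanish identically along $f$. It is also unchanged by passing to new coordinates $y$ with $\tau_s(y)=O(s^{d-1})$.*

*(c) A function with a closed form satisfies $\tau_s=O(s^2)$, and even $\tau_s=O(s)$ if all the $\Phi_i$ in (2) do. If $d=3$ and $f_n$ has a closed form in terms of $f_1,\dots,f_{n-1}$, then $f$ is not differentially independent.*

### 2.3. The functions $\Gamma(np)$

Let $\psi=\Gamma'/\Gamma$.

**Lemma 4.** *The functions $\Gamma(np)$ and $\psi^{(r)}(np)$, for $n\ge1$ and $r\ge0$, are algebraically independent over $\mathbb C(p,e^{i\pi p})$.*

*Proof.* We use the following result [10, Cor. 3.4]. Let $u_n$ be finitely many non-zero meromorphic functions with $u_n(p+1)=b_n(p)u_n(p)$ and $b_n\in\mathbb C(p)$. Suppose they are differentially dependent over $\mathcal F(p)$, where $\mathcal F$ is the field of $1$-periodic meromorphic functions. Then
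$$\sum_n L_n(b_n'/b_n)=g(p+1)-g(p)$$
for some $g\in\mathbb C(p)$ and some operators $L_n\in\mathbb C[d/dp]$, not all zero.

For $u_n=\Gamma(np)$ we have $b_n'/b_n=\sum_{i=0}^{n-1}(p+i/n)^{-1}$. If $N$ is the largest index with $L_N\neq0$, the left-hand side has exactly one pole in $-1/N+\mathbb Z$. The right-hand side has either none or at least two. So the $\Gamma(np)$ are differentially independent over $\mathcal F(p)$. Since $e^{i\pi p}$ is algebraic over $\mathcal F$, the lemma follows. ∎

We denote by $\mathcal K$ the field generated over $\mathbb C(p,e^{i\pi p})$ by the functions of Lemma 4. It is a differential field of meromorphic functions on $\mathbb C$.

## 3. Transcendence of the spectrum

**Theorem 5.** *For every $n$, the eigenvalues $\lambda_1,\dots,\lambda_n$ are simple on a dense open subset of $\mathcal T$. On every connected open set where they are simple, they are differentially independent functions of $(\alpha,\beta,\gamma)$.*

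**Theorem 6.** *For every fixed $\beta\in(0,\pi)$, the principal eigenvalue $\lambda_1$ is a differentially transcendental function of $(\alpha,\gamma)$.*

We make three remarks.

* By Lemma 3, one may replace $\lambda_k$ by $\nu_k$ and the angles by the correlation coefficients. One may also allow relations with coefficients rational in the variables.
* Fixing one right angle does not remove the transcendence, whereas fixing two gives the elementary function $1+\pi/\gamma$. So Theorem 6 cannot be extended to every choice of two frozen angles.
* The first sentence of Theorem 5 is a by-product of the proof. For flat triangles, generic simplicity is a theorem of Hillairet and Judge [12].

**Corollary 7.** *No eigenvalue $\lambda_k$ has a closed form on any non-empty open subset of $\mathcal T$, even in terms of finitely many other eigenvalues. For fixed $\beta$, no formula built from algebraic functions and analytic functions of one variable gives $\lambda_1$ on an open set.*

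This follows at once from the two theorems and Lemma 3(c).

Here is a concrete family of models. Give weight $1$ to the steps $\pm e_1,\pm e_2,\pm e_3$, and positive weights $u,v,w$ to $\pm(e_1+e_2)$, $\pm(e_1+e_3)$, $\pm(e_2+e_3)$. Then
$$c_{12}=\frac{u}{\sqrt{(1+u+v)(1+u+w)}},$$
and similarly for $c_{13}$ and $c_{23}$. This algebraic map has a non-zero Jacobian at the origin. Therefore *the critical exponent of these small step walks satisfies no algebraic partial differential equation in $(u,v,w)$, and has no closed form.*

Hillairet, Jenne and Raschel [11] constructed triangles with $\nu_1$ rational and $\nu_2$ irrational. The vanishing of a Jacobian is a differential relation, so Theorem 5 gives the following extension.

**Corollary 8.** *For distinct $i,j,k$, the functions $\nu_i,\nu_j,\nu_k$ are local coordinates on a dense open subset of $\mathcal T$. Each of the eight patterns of rationality and irrationality of these three numbers occurs on a dense set of triangles.*

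## 4. Triangles close to a digon

### 4.1. Weights on the half-plane

Let $\mathbb H$ be the upper half-plane, and let $\mathcal H$ be the completion of $C_c^\infty(\mathbb H)$ for the norm $\|u\|^2=\int|\nabla u|^2$. For a complex function $\rho$ on $\mathbb H$, called a *weight*, put
$$\|\rho\|_*=\sup_{w\in\mathbb H}\,(\operatorname{Im}w)^2|\rho(w)|,\qquad \langle G_\rho u,v\rangle_{\mathcal H}=\int\rho\,u\bar v .$$
Hardy's inequality $\int|u|^2(\operatorname{Im}w)^{-2}\le4\|u\|^2$ gives $\|G_\rho\|\le4\|\rho\|_*$. The operator $G_\rho$ is self-adjoint when $\rho$ is real.

By the *eigenvalues of $\rho$* we mean the inverses of the non-zero eigenvalues of $G_\rho$. They are invariant under the dilations $\rho(w)\mapsto c^2\rho(cw)$. If $\rho|dw|^2$ is the round metric of a triangle in a conformal coordinate, they are the Dirichlet eigenvalues of that triangle.

### 4.2. The digon

Let $\mu>0$ and $p=1/\mu$. The digon of angle $\pi\mu$ corresponds, through the map $w\mapsto w^\mu$, to the weight
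$$\rho_0(w)=\frac{4\mu^2|w|^{2\mu-2}}{(1+|w|^{2\mu})^2}.$$
The operator $G_{\rho_0}$ is compact.

Write $w=re^{i\vartheta}$ and let $F$ be the Gauss hypergeometric function. The equation $\Delta u+\nu(\nu+1)\rho_0u=0$ has the solutions $U_k(r)\sin k\vartheta$, for $k\geq 1$, where
$$U_k(r)=\frac{\Gamma(kp-\nu)\Gamma(kp+\nu+1)}{\Gamma(kp)\Gamma(kp+1)}\;r^{-k}F\Big(-\nu,\nu+1;1+kp;\frac1{1+r^{2\mu}}\Big).$$
They decay at infinity. If $kp\notin\mathbb Z$, Gauss's connection formula gives, as $r\to0$,
$$U_k(r)=r^{-k}\big(1+O(r^{2\mu})\big)+R_k(\nu)\,r^k\big(1+O(r^{2\mu})\big), \tag{3}$$
with
$$R_k(\nu)=\frac{\sin\pi\nu}{\sin\pi kp}\cdot\frac{\Gamma(kp-\nu)\,\Gamma(kp+\nu+1)}{\Gamma(kp)\,\Gamma(kp+1)}. \tag{4}$$

The eigenvalues of $\rho_0$ are the numbers $\nu(\nu+1)$ with $\nu=jp+m$, where $j\ge1$ and $m\ge0$. We call $(j,m)$ a *label*. The eigenvalues are simple when $\mu$ is irrational. Near $\nu=jp+m$ we have
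$$\frac1{R_j(jp+m+\eta)}=-\frac{\eta}{r_{j,m}}+O(\eta^2),\qquad r_{j,m}=\frac{\Gamma(2jp+m+1)}{m!\,\Gamma(jp)\Gamma(jp+1)}. \tag{5}$$

### 4.3. The weight of a triangle

From now on we write
$$(\alpha,\beta,\gamma)=\pi(\mu,a,b),\qquad h=\frac{a+b-\mu-1}2,\qquad p=\frac1\mu,\qquad\sigma=1-ap .$$
The face $h=0$ of $\mathcal T$ is described by $0<\mu<a<1$. Triangles near this face are digons of angle $\alpha$ with one tip cut off.

The functions
$$y_1=z^{\mu+h}F(-\mu-h,\,a-\mu-h;\,1-\mu;\,1/z),\qquad y_2=z^{h}F(-h,\,a-h;\,1+\mu;\,1/z)$$
are holomorphic on $\mathbb C\setminus(-\infty,1]$. They solve the hypergeometric equation with exponents $(0,a)$ at $0$ and $(0,b)$ at $1$, and
$$y_1'y_2-y_1y_2'=\mu z^{a-1}(z-1)^{b-1}. \tag{6}$$

**Lemma 9.** *The eigenvalues of the triangle $T\in\mathcal T$ are those of the weight*
$$\rho(z)=\frac{4\mu^2e^{2\mu t}\,|z|^{2a-2}|z-1|^{2b-2}}{\big(e^{2\mu t}y_1(z)y_1(\bar z)+y_2(z)y_2(\bar z)\big)^2}, \tag{7}$$
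*where the real number $t$ is determined by*
$$h=e^{2\mu t}\,\frac{\Gamma(1-\mu)^2}{\Gamma(1+\mu)^2}\cdot\frac{\Gamma(1-h)\Gamma(a-h)\Gamma(1+\mu+h)\Gamma(1+\mu-a+h)}{\Gamma(1+h)\Gamma(1-a+h)\Gamma(-\mu-h)\Gamma(a-\mu-h)}. \tag{8}$$

*Proof.* Project stereographically so that the vertex of angle $\alpha$ goes to $\infty$, and the two adjacent sides lie on the rays of arguments $0$ and $\pi\mu$. By Schwarz's theory of circular triangles [16, Ch. V], the conformal map $f:\mathbb H\to T$ sending $0,1,\infty$ to the vertices of angles $\beta,\gamma,\alpha$ is a Möbius function of $y_1/y_2$. Since $y_1/y_2\sim z^\mu$ also sends the real axis near $\infty$ to these two rays, we get $f=e^{\mu t}y_1/y_2$ with $t$ real. Pulling back the round metric and using (6) gives (7).

Near $z=1$, write $y_i=c_i\phi_0+d_i\phi_b$, where $\phi_0\sim1$ and $\phi_b\sim(z-1)^b$ are the Frobenius solutions. The circle carrying the third side meets the real axis at $e^{\mu t}c_1/c_2$ and $e^{\mu t}d_1/d_2$. As it is a great circle, these two points are antipodal, so their product is $-1$. The connection formula gives
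$$\frac{c_1}{c_2}=\frac{\Gamma(1-\mu)\Gamma(1+\mu+h)\Gamma(1+\mu-a+h)}{\Gamma(1+\mu)\Gamma(1+h)\Gamma(1-a+h)},\qquad\frac{d_1}{d_2}=\frac{\Gamma(1-\mu)\Gamma(-h)\Gamma(a-h)}{\Gamma(1+\mu)\Gamma(-\mu-h)\Gamma(a-\mu-h)},$$
and (8) follows. ∎

At a point of the face $h=0$, the Gamma factor in (8) is finite and negative. So $(p,\sigma,t)$ are coordinates on $\mathcal T$ near that point, and the face corresponds to $t\to-\infty$. These coordinates are built from the angles with arithmetic operations, $\log$ and $\Gamma$. By Lemma 3(c),
$$\tau_s(p,\sigma,t)=O(s). \tag{9}$$

### 4.4. Continuation to large angles

Put
$$\Omega=\{(\mu,a)\in\mathbb C^2:\ \operatorname{Re}\mu>0,\ \mu\notin\mathbb Z,\ 0<\operatorname{Re}a<1+\operatorname{Re}\mu\}.$$
Formula (7) makes sense for $(\mu,a)\in\Omega$ and small complex $h$, with $b=1+\mu-a+2h$. For the moment we treat $h$ as a free parameter. Write $t=\log x+\omega$, with $x>0$ and $\omega$ complex, and consider the dilated weight
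$$\rho_x(w)=x^{-2}\rho(w/x).$$
Let $\rho_0^\omega(w)=4\mu^2e^{2\mu\omega}|w|^{2\mu-2}(1+e^{2\mu\omega}|w|^{2\mu})^{-2}$.

**Lemma 10.** *Let $(\mu,a)$ range over a relatively compact open subset of $\Omega$. There is $\varepsilon>0$ such that, for $x,|h|,|\omega|<\varepsilon$, the weight $\rho_x$ is holomorphic in $(\mu,a,h,\omega)$ for the norm $\|\cdot\|_*$, and*
$$(\operatorname{Im}w)^2|\rho_x(w)|\le C\min\big((x+|w|)^{2\operatorname{Re}\mu},(x+|w|)^{-2\operatorname{Re}\mu}\big). \tag{10}$$
*Moreover $\|\rho_x-\rho_0^\omega\|_*\to0$ uniformly as $x\to0$.*

*Proof.* The number $|w|^{2\mu}$ has modulus $1$ only when it equals $1$. Hence $|1+e^{2\mu\omega}|w|^{2\mu}|\ge c\,(1+|w|^{2\operatorname{Re}\mu})$ for small $\omega$.

Let $z=w/x$ and fix $M$ large. For $|z|\ge M$, the two hypergeometric series are $1+O(1/z)$, and the powers $|z|^{4h}$ in (7) cancel. Thus
$$\rho_x(w)=\rho_0^\omega(w)\,(1+O(x/|w|)).$$

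For $|z|\le M$, the functions $y_1,y_2$ are uniformly bounded, because $a$ and $b$ have positive real parts. (Near integer values of $a$ or $b$, apply the maximum principle in the parameters.) Also $y_2=1$ when $h=0$, so $y_2=1+O(h)$. The denominator of (7) is therefore close to $1$. Since $\operatorname{Im}z\le\min(|z|,|z-1|)$, we get $(\operatorname{Im}w)^2|\rho_x|=O(x^{2\operatorname{Re}\mu})$ in this region.

These two estimates give (10) and the convergence. Holomorphy in norm follows from pointwise holomorphy and boundedness. ∎

The Gamma factor in (8) is holomorphic near $\Omega\times\{h=0\}$. So for $\operatorname{Re}t$ very negative, (8) has a unique small solution $h(\mu,a,t)$. It is holomorphic, and it is $O(e^{2\mu t})$.

**Proposition 11.** *Fix finitely many labels, real numbers $0<\mu_0<a_0<1$ with $\mu_0$ irrational, and an irrational $\mu_1>1$. There are a connected open set $V_1$ containing $\mu_0$ and $\mu_1$, a disc $V_2$ centred at $a_0$, and bounded holomorphic functions*
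$$\nu_{j,m}(\mu,a,t)\quad\text{on}\quad V_1\times V_2\times\{\operatorname{Re}t<t_0,\ |\operatorname{Im}t|<\varepsilon\}$$
*with the following properties. As $\operatorname{Re}t\to-\infty$, the function $\nu_{j,m}$ tends to $jp+m$. The number $\nu_{j,m}(\nu_{j,m}+1)$ is a simple eigenvalue of the weight (7) with $h=h(\mu,a,t)$, and it is the only one near its limit.*

*Proof.* Call a point of $[\mu_0,\mu_1]$ exceptional if it is an integer, or if one of the chosen labels gives a multiple eigenvalue of $\rho_0$ there. There are finitely many such points. Join $\mu_0$ to $\mu_1$ along the real axis, avoiding them by small semicircles.

The chosen eigenvalues of $\rho_0$ are algebraically simple along this path. Indeed, near an exceptional point, the characteristic polynomial of a cluster of eigenvalues is holomorphic in $\mu$. Its roots are given by the formulas $\nu=jp+m$ for real $\mu$, hence for complex $\mu$, and they are distinct away from the exceptional point.

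For small $\omega$, the corresponding eigenvalues of $\rho_0^\omega$ remain simple. They do not depend on $\omega$, since $\rho_0^\omega$ is a dilate of $\rho_0$ when $\omega$ is real. The result now follows from Lemma 10 and the stability of simple isolated eigenvalues under small perturbations in norm [14, Ch. IV and VII]. ∎

## 5. Expansion of the eigenvalues

### 5.1. The truncated corner

Take $h=0$. Then $y_2=1$ and $y_1=Z^\mu$, where
$$Z=z\,e^{\varphi(1/z)},\qquad\varphi(u)=p\log F(-\mu,a-\mu;1-\mu;u).$$
The map $z\mapsto Z$ is univalent near infinity. Identity (6) becomes
$$\varphi(u)+p\log\big(1-u\varphi'(u)\big)=\sigma\log(1-u). \tag{11}$$
Solving (11) term by term, we see that the Taylor coefficients of $\varphi$ lie in $\mathcal O[\sigma]$. Here $\mathcal O$ is the ring of rational functions of $p$ whose poles are among $1,\frac12,\frac13,\dots$; in particular they are regular at $p=0$.

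Let $P_j(z)$ be the polynomial part of $Z^j$ at infinity, that is, the $j$-th Faber polynomial. The Grunsky coefficients $g_{jk}$ are defined by
$$P_j(z)=Z^j+\sum_{k\ge1}g_{jk}Z^{-k}. \tag{12}$$
They are universal polynomials in the coefficients of $\varphi$, so $g_{jk}\in\mathcal O[\sigma]$.

**Lemma 12.** *At $p=0$, the coefficient $g_{jk}$ equals*
$$g^0_{jk}(\sigma)=(-1)^{j+k}\frac j{j+k}\cdot\frac{1-\sigma}\sigma\binom{j\sigma}j\binom{k\sigma}k .$$
*For fixed $a\ne1$, none of the rational functions $g_{jk}(p,1-ap)$ vanishes identically.*

*Proof.* At $p=0$, equation (11) gives $Z=z(1-1/z)^\sigma$. Taking residues in (12) and integrating by parts,
$$g_{jk}^0=-\frac1k[z^{-1}]\,Z^kP_j'(z)=-\frac{(-1)^{j+k}}k\sum_{n=1}^jn\,c_n,\qquad c_n=\binom{j\sigma}{j-n}\binom{k\sigma}{k+n}.$$
Put $S_n=(j-n)(k\sigma-k-n)c_n$. Then $S_{n-1}=(j\sigma-j+n)(k+n)c_n$, so that $S_{n-1}-S_n=\sigma(j+k)\,nc_n$. The sum telescopes, with $S_j=0$ and $S_0=jk(\sigma-1)c_0$. This proves the formula.

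For $\sigma=1-ap$, equation (11) gives $\varphi=(1+(1-a)p)\log(1-u)+O(p^2)$. Hence $g_{jk}=g^0_{jk}(1+(1-a)p)+O(p^2)$. Since $g_{jk}^0$ has a simple zero at $\sigma=1$, this is not zero. ∎

### 5.2. The formal series

Fix a label $(j,m)$. We look for an eigenfunction that behaves like $\sum_k(A_kr^k+B_kr^{-k})\sin k\vartheta$ in the neck of the truncated digon. Formulas (12) and (3) lead to the system
$$B_k=-\sum_ig_{ik}x^{i+k}A_i\ \ (k\ge1),\qquad A_k=R_k(\nu)B_k\ \ (k\ne j),\qquad A_j=1,\qquad B_j=\frac1{R_j(\nu)}. \tag{13}$$
Eliminating the $A_k$ and $B_k$ by iteration leaves one equation:
$$\frac1{R_j(\nu)}=x^{2j}\sum_{n\ge0}(-1)^{n+1}\sum_{k_1,\dots,k_n\ne j}g_{jk_1}g_{k_1k_2}\cdots g_{k_nj}\prod_{i=1}^nx^{2k_i}R_{k_i}(\nu). \tag{14}$$
The term $n=0$ is $-g_{jj}x^{2j}$.

Put $\nu=jp+m+\eta$. By the recurrence and reflection formulas for $\Gamma$, the functions $1/R_j$ and $R_k$ (for $k\ne j$) belong to $\mathcal K[[\eta]]$. By (5), equation (14) has a unique formal solution
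$$\hat\nu_{j,m}=jp+m+\eta_{j,m},\qquad\eta_{j,m}=r_{j,m}\,g_{jj}\,x^{2j}+O(x^{2j+1})\in\mathcal K[\sigma][[x]]. \tag{15}$$
We denote by $\hat\nu^N_{j,m}$ its truncation at degree $N$.

### 5.3. Validity of the expansion

The series (15) ignores the area of the region near the cut, which has order $x^{2\mu}$. This is why we need $\mu$ large.

**Proposition 13.** *In Proposition 11, assume that $\mu_1>N\ge j$, and put $x=e^t$. There is a real neighbourhood $W$ of $(\mu_1,a_0)$ such that, for every partial derivative $\partial^I$ in $(p,\sigma,t)$,*
$$\partial^I\big(\nu_{j,m}-\hat\nu^N_{j,m}\big)=O(x^{N/4})\qquad(t\to-\infty),$$
*uniformly on $W$.*

*Proof.* Since $\mu_1$ is irrational, we can choose $W$ so small that the finitely many coefficients used below are holomorphic near its closure. All parameters are real in the first three steps.

*Reduction to $h=0$.* We have $h=O(x^{2\mu})$. By Lemma 10 and Cauchy's inequality, replacing $h$ by $0$ changes the self-adjoint operator $G_{\rho_x}$ by $O(x^{2\mu})$ in norm. We may therefore take $h=0$.

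Put $\zeta=xZ(w/x)=re^{i\vartheta}$. For $|w|\ge Mx$, with $M$ large, $\zeta$ is a conformal coordinate preserving the real axis. In this region $\rho_x(w)|dw|^2=\rho_0(\zeta)|d\zeta|^2$, because both sides are the pull-back of the round metric by $x^\mu y_1=\zeta^\mu$.

*An approximate eigenfunction.* Keep only the indices at most $N$ in (13). For small $x$, the implicit function theorem gives a solution $(\tilde\nu,A_k,B_k)$ of this finite system, with
$$\tilde\nu=\hat\nu^N_{j,m}+O(x^{N+1}),\qquad A_k=O(1),\qquad B_k=O(x^k).$$
Put $\tilde\lambda=\tilde\nu(\tilde\nu+1)$ and
$$u^{\rm in}=\sum_{k\le N}A_kx^k\operatorname{Im}P_k(w/x),\qquad u^{\rm out}=\sum_{k\le N}B_kU_k(r)\sin k\vartheta ,$$
where $U_k$ is taken at $\nu=\tilde\nu$. The term $B_jU_j$ stands for $U_j/R_j$, which is regular at $\nu=jp+m$.

Both functions vanish on the real axis. The first is harmonic, and the second solves $\Delta u+\tilde\lambda\rho_xu=0$ for $|w|\ge Mx$. On the half-annulus $\sqrt x\le r\le2\sqrt x$, formulas (3), (12) and (13) give
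$$u^{\rm in}=\sum_{k\le N}(A_kr^k+B_kr^{-k})\sin k\vartheta+O\big((x/r)^{N+1}\big),$$
$$u^{\rm out}=\sum_{k\le N}(A_kr^k+B_kr^{-k})\sin k\vartheta+O(r^{2\mu}).$$
The remainders are convergent series, so the same bounds hold after applying $r\partial_r$ and $\partial_\vartheta$. In particular $u^{\rm out}-u^{\rm in}=O(x^{N/2})$ there.

Let $\chi$ be a smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Define
$$u=u^{\rm in}+\chi(r/\sqrt x)\,(u^{\rm out}-u^{\rm in}),$$
with $u=u^{\rm in}$ for $|w|\le Mx$. Then $u\in\mathcal H$. Its $j$-th mode converges to an eigenfunction of $\rho_0$ on every fixed half-annulus, so $\|u\|\ge c>0$.

*The error.* The function $\Delta u+\tilde\lambda\rho_xu$ vanishes for $r\ge2\sqrt x$. In the remaining region:

* $\Delta u$ is supported in the half-annulus and is $O(x^{N/2-1})$, so the $L^2$ norm of $(\operatorname{Im}w)\Delta u$ is $O(x^{N/2})$;
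* $(\operatorname{Im}w)^2\rho_x=O(x^\mu)$, by (10).

Hardy's inequality then yields
$$\|u-\tilde\lambda G_{\rho_x}u\|=O(x^{N/2})\,\|u\| .$$
By self-adjointness, $\rho_x$ has an eigenvalue within $O(x^{N/2})$ of $\tilde\lambda$. By Proposition 11 it is the one with label $(j,m)$. Thus $\nu_{j,m}-\hat\nu^N_{j,m}=O(x^{N/2})$.

*Derivatives.* The difference $E=\nu_{j,m}-\hat\nu_{j,m}^N$ is holomorphic and bounded on a complex neighbourhood of fixed radius of each point of $W\times(-\infty,t_0-1)$. So each of its derivatives is bounded. We conclude with the interpolation inequality
$$\|\partial^IE\|_\infty\le C\|E\|_\infty^{1/2}\|E\|_{C^{2|I|}}^{1/2},$$
applied on real boxes of fixed size. ∎

## 6. Independence of the formal series

**Lemma 14.** *Let $M=\sum_{e,f}c_{ef}(\sigma)k^e\partial_\sigma^f$ be a finite sum with $c_{ef}\in\mathbb C(\sigma)$. If $M$ annihilates $\binom{k\sigma}k^2$ for infinitely many integers $k\ge1$, then all the $c_{ef}$ are zero.*

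*Proof.* Fix $\sigma>1$, not a pole of any $c_{ef}$, and put $\Lambda=\log\frac\sigma{\sigma-1}$. The logarithmic derivative of $b_k=\binom{k\sigma}k^2$ is
$$2\sum_{i=0}^{k-1}\frac1{\sigma-i/k}=2k\Lambda+O(1),$$
and each of its derivatives is $O(k)$. Hence $\partial_\sigma^fb_k/b_k=(2k\Lambda)^f+O(k^{f-1})$.

Suppose $M\neq0$, and let $n$ be the largest value of $e+f$ with $c_{ef}\ne0$. Divide $Mb_k=0$ by $k^nb_k$ and let $k\to\infty$. We get $\sum_{e+f=n}c_{ef}(\sigma)(2\Lambda)^f=0$. This is impossible, because the function $\Lambda$ is transcendental over $\mathbb C(\sigma)$. ∎

The ring $\mathcal K[\sigma][[x]]$ carries the commuting derivations $\partial_p$, $\partial_\sigma$ and $\theta=x\partial_x$. The last one corresponds to $\partial_t$.

**Proposition 15.** *The series $\hat\nu_{j,m}$, for $j\ge1$ and $m\ge0$, are differentially independent with respect to $\partial_p,\partial_\sigma,\theta$. For fixed $a\ne1$, the series $\hat\nu_{1,0}|_{\sigma=1-ap}$ is differentially transcendental with respect to $\partial_p,\theta$.*

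*Proof.* Suppose that a non-zero polynomial $P$ with complex coefficients vanishes on the derivatives of $\hat\nu_1,\dots,\hat\nu_n$, where the index $i$ abbreviates a label $(j_i,m_i)$. Choose $P$ of least total degree. Its linearization at these series is a list of linear differential operators $L_1,\dots,L_n$ with coefficients in $\mathcal K[\sigma][[x]]$. By minimality of the degree, they are not all zero.

*Step 1: deforming one Gamma function.* Fix an integer $\ell>2\max j_i$ and a number $\xi\in\mathbb C$. By Lemma 4, there is a unique derivation $D$ from $\mathcal K$ to the field of meromorphic functions such that
$$D\,\Gamma(\ell p)=e^{\xi\ell p}\,\Gamma(\ell p),\qquad D\,\psi^{(r)}(\ell p)=\xi^{r+1}e^{\xi\ell p},$$
and such that $D$ vanishes on $\mathbb C(p,e^{i\pi p})$ and on the other generators. It commutes with $\partial_p$, as one checks on the generators. Extend it coefficientwise to polynomials in $\sigma$ and to power series. Applying $D$ to the relation gives
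$$\sum_{i=1}^nL_i(D\eta_i)=0. \tag{16}$$

Let us compute $D\eta$ for one of the labels $(j,m)$. By Taylor's formula, $D$ multiplies $\Gamma(\ell p+q\pm\eta)\in\mathcal K[[\eta]]$ by $e^{\xi(\ell p\pm\eta)}$, for any integer $q$. In (4), with $\nu=jp+m+\eta$, the arguments of $\Gamma$ involve $(k-j)p$, $(k+j)p$ and $kp$. Therefore $D$ multiplies
$$R_{\ell-j}\ \text{ by }\ e^{\xi(\ell p+\eta)},\qquad R_{\ell+j}\ \text{ by }\ e^{\xi(\ell p-\eta)},\qquad R_\ell\ \text{ by }\ -2e^{\xi\ell p}.$$
It annihilates the other $R_k$ with $k\neq j$, as well as $1/R_j$ and all the $g_{ik}$.

Write (14) as $\Psi=1/R_j-S=0$, where $S$ is the right-hand side. For $k\ne j$, put $E_k=R_k\,(\partial S/\partial R_k)/\partial_\eta\Psi$, evaluated at $\eta=\eta_{j,m}$. Implicit differentiation gives
$$D\eta_{j,m}=e^{\xi\ell p}\big(e^{\xi\eta_{j,m}}E_{\ell-j}+e^{-\xi\eta_{j,m}}E_{\ell+j}-2E_\ell\big). \tag{17}$$
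The series $E_k\in\mathcal K[\sigma][[x]]$ does not depend on $\xi$. By (5) and (14),
$$E_k=-r_{j,m}\,R_k(jp+m)\,g_{jk}\,g_{kj}\,x^{2j+2k}+O(x^{2j+2k+1}). \tag{18}$$

*Step 2: separating the labels.* Insert (17) in (16) and divide by $e^{\xi\ell p}$. The result has the form
$$Q_0(\xi)+\sum_{i=1}^n\big(e^{\xi\eta_i}Q_i^+(\xi)+e^{-\xi\eta_i}Q_i^-(\xi)\big)=0,$$
where $Q_0$ and $Q_i^\pm$ are polynomials in $\xi$ over $\mathcal K[\sigma][[x]]$. The coefficient of each power of $x$ is a polynomial in $\xi$ that vanishes on $\mathbb C$. So this is also an identity of formal power series in $\xi$.

The $2n+1$ series $0,\pm\eta_1,\dots,\pm\eta_n$ are pairwise distinct. Indeed, by (15) and Lemma 12, the series $\eta_{j,m}$ has valuation $2j$. For a given $j$, the ratio $r_{j,m}/r_{j,0}$ is a polynomial in $p$ of degree $m$.

Over a field of characteristic zero, exponentials $e^{\xi c}$ with distinct $c$ are linearly independent over the polynomials in $\xi$. Hence every $Q_i^+$ vanishes.

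Choose an index with $L=L_i\ne0$, and call its label $(j,m)$. The choice does not depend on $\ell$. We have shown that, for all large $\ell$ and all $\xi$,
$$L\big(e^{\xi(\ell p+\eta_{j,m})}E_k\big)=0,\qquad k=\ell-j. \tag{19}$$

*Step 3: leading terms.* Write $L=x^vL^0+O(x^{v+1})$, with
$$L^0=\sum_{d,e,f}c_{def}\,\partial_p^d\,\theta^e\,\partial_\sigma^f\ne0,\qquad c_{def}\in\mathcal K[\sigma].$$
Let $d$ be the order of $L^0$ in $\partial_p$. In (19), take the coefficient of $x^{v+2\ell}$, divide by $e^{\xi\ell p}$, and take the coefficient of $\xi^d$. The factor $r_{j,m}R_k(jp+m)$ in (18) is a non-zero function of $p$ alone, so it can be cancelled. We obtain, for all large $k$,
$$\sum_{e,f}c_{def}(p,\sigma)\,(2k+2j)^e\,\partial_\sigma^f(g_{jk}g_{kj})=0. \tag{20}$$

The $c_{def}$ are meromorphic at $p=0$. Multiply them by a common power of $p$, so that they become regular at $p=0$ and do not all vanish there. Then set $p=0$ in (20).

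By Lemma 12, the product $g_{jk}^0g_{kj}^0$ is a non-zero constant, times a non-zero rational function of $\sigma$ independent of $k$, times $\binom{k\sigma}k^2$. So (20) produces a non-zero operator of the kind excluded by Lemma 14. This proves the first assertion.

*Step 4: a frozen angle.* Substitute $\sigma=1-ap$, and take the single label $(1,0)$. Steps 1 to 3 apply in $\mathcal K[[x]]$, without the derivation $\partial_\sigma$, because the $g_{jk}$ remain non-zero by Lemma 12. Equation (20) becomes
$$g_{1k}\,g_{k1}\sum_ec_{de}(p)\,(2k+2)^e=0$$
for all large $k$. A non-zero polynomial in $k$ would then have infinitely many roots, which is absurd. ∎

## 7. Proof of the main theorems

### 7.1. Near the digon

Fix $0<\mu_0<a_0<1$ with $\mu_0$ irrational, and finitely many labels. For $(\mu,a)$ real and close to $(\mu_0,a_0)$, and $t$ very negative, the numbers $\nu_{j,m}(\nu_{j,m}+1)$ are eigenvalues of genuine triangles, by Lemma 9. We claim that they are differentially independent functions of the angles.

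By (9) and Lemma 3(b), it is enough to show that the $\nu_{j,m}$ are differentially independent in the coordinates $(p,\sigma,t)$. Suppose that they satisfy a relation $P=0$ with constant coefficients.

Let $N$ be large, and choose an irrational $\mu_1>N$. By Proposition 11 and the identity theorem, the relation continues to the neighbourhood $W$ of $(\mu_1,a_0)$, for all very negative $t$. By Proposition 13, the coefficients of degree less than $N/4$ of the formal series $P(\hat\nu_{j,m})$ vanish on $W$. They belong to $\mathcal K[\sigma]$, so they vanish identically.

As $N$ is arbitrary, $P(\hat\nu_{j,m})=0$. This contradicts Proposition 15 and proves the claim.

### 7.2. Proof of Theorem 6

Put $a_0=\beta/\pi$, and choose an irrational $\mu_0\in(0,a_0)$. Near the corresponding point of the face $h=0$, the eigenvalue $\lambda_1$ has the label $(1,0)$.

Repeat the argument of Section 7.1 with $a=a_0$ fixed, in the coordinates $(p,t)$, using the second assertion of Proposition 15. Lemma 3(b) still applies, since (9) is a bound $O(s^{d-1})$ with $d=2$. So $\lambda_1$ is differentially transcendental near that point. The section of $\mathcal T$ with $\beta$ fixed is connected, and $\lambda_1$ is analytic on it. ∎

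### 7.3. Proof of Theorem 5

Say that a pair $(T,n)$ is *free* if $\lambda_n(T)<\lambda_{n+1}(T)$ and the elementary symmetric functions of $\lambda_1,\dots,\lambda_n$ are differentially independent near $T$. We use two facts.

1. For fixed $n$, freeness is constant on each connected component of $\{\lambda_n<\lambda_{n+1}\}$. This is the identity theorem.
2. If $(T,n)$ is free, the discriminant of $\lambda_1,\dots,\lambda_n$ does not vanish identically near $T$. So these eigenvalues are simple at triangles arbitrarily close to $T$, and there they are differentially independent by Lemma 3(b). It follows that $(T,n')$ is free for every $n'<n$ with $\lambda_{n'}(T)<\lambda_{n'+1}(T)$.

By the second fact, it suffices to prove that $(T,n)$ is free whenever $\lambda_n(T)<\lambda_{n+1}(T)$. By the first, we may assume that $\alpha/\pi$ is irrational.

Let $n_1,n_2,n_3$ be the inward unit normals of the cone over $T$, with the angle $\alpha$ between the first two faces. For $0\le v<1$, let $T_v$ be the triangle with inward normals
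$$n_1,\qquad n_2,\qquad(1-v)n_3+v(n_1+n_2).$$
These triangles increase from $T$ to the digon of angle $\alpha$. As $v\to1$, their other two angles tend to $(\pi+\alpha)/2$. So $T_v$ tends to a point of the face $h=0$ of the kind considered in Section 7.1.

Let $n(v)$ be the number of eigenvalues of $T_v$ that are at most $\lambda_n(T)$. Then $n(0)=n$. By domain monotonicity, $n(v)$ is non-decreasing and bounded. By continuity of the eigenvalues, it is constant on a right neighbourhood of each point.

By Lemma 10, the eigenvalues of $T_v$ converge to those of the digon, which are simple. So for $v$ close to $1$, the first $n(v)$ eigenvalues of $T_v$ carry a fixed finite set of labels. By Section 7.1, the pair $(T_v,n(v))$ is then free.

Let $v_*$ be the infimum of the $v$ such that $(T_{v'},n(v'))$ is free for all $v'\in[v,1)$. Since $n(v)$ is constant just to the right of $v_*$, the first fact shows that $(T_{v_*},n(v_*))$ is free.

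Suppose $v_*>0$. For $v$ slightly smaller than $v_*$, the pair $(T_v,n(v_*))$ is free by the first fact. Since $n(v)\le n(v_*)$, the pair $(T_v,n(v))$ is free by the second. This contradicts the definition of $v_*$. Hence $v_*=0$, and $(T,n)$ is free. ∎

## 8. Miscellaneous

### 8.1. Higher dimensions

In dimension $d\ge4$, the critical exponent of excursions in $\mathbb N^d$ is $\nu+d/2$. Here $\nu$ is the degree of the positive harmonic function that vanishes on the boundary of the associated simplicial cone [8]. It is an analytic function on the convex set of correlation matrices.

When the last $d-3$ coordinates are uncorrelated with each other and with the first three, this harmonic function is a product, and $\nu=\nu_1(T)+d-3$. Restriction to a coordinate subspace cannot increase $\tau_s$, so $\tau_s(\nu)\ge\binom{s+3}3$. Lemma 3(c) now gives a dichotomy.

**Corollary 16.** *As a function of the correlation matrix, the critical exponent of excursions in $\mathbb N^d$ has a closed form on some non-empty open set if and only if $d\le2$.*

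### 8.2. Hyperbolic triangles

**Corollary 17.** *The principal Dirichlet eigenvalue of a hyperbolic triangle is a differentially transcendental function of its three angles.*

*Proof.* The metric
$$\frac{(1+\kappa|X|^2)|dX|^2-\kappa\langle X,dX\rangle^2}{(1+\kappa|X|^2)^2}$$
has curvature $\kappa$, and its geodesics are straight lines. The principal eigenvalue of the triangle with vertices $(0,0)$, $(1,0)$, $(u,v)$ is analytic in $(\kappa,u,v)$ across $\kappa=0$.

For $\kappa\ne0$, this eigenvalue equals $|\kappa|\lambda_1(T)$, where $T$ is spherical or hyperbolic according to the sign of $\kappa$. The angles of $T$ are local coordinates, and they are elementary functions of $(\kappa,u,v)$. By Lemma 3, an equation on the hyperbolic side would give one on the spherical side, contrary to Theorem 5. ∎

### 8.3. Open problems

*The 3D Kreweras model.* The question of [4], whether the principal eigenvalue of the equilateral triangle with angles $2\pi/3$ is rational, is not answered here.

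*One-parameter families.* Is the birectangular family the only one, among those with two frozen angles, on which $\lambda_1$ is differentially algebraic? What happens for equilateral triangles? Our argument needs the angle $\alpha$ to vary along the face $h=0$, and does not cover these families.

*Flat triangles.* Flat triangles have no degeneration to a digon. We do not know whether their principal eigenvalue is differentially transcendental.

*Larger classes of formulas.* Definition 2 does not include functions with $\tau_s$ of order $s^3$. In particular, we have not excluded formulas that use ${}_2F_1$ with all four of its arguments varying.

## Appendix A. Elementary differential algebra

*Proof of Lemma 3.* (a) Take a relation $P=0$ of least total degree in the derivatives. Rank the derivatives first by their order and then lexicographically, and let $\partial^If_i$ be the highest one occurring in $P$. By minimality, the partial derivative of $P$ with respect to it does not vanish on $f$.

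Differentiating the relation shows that every $\partial^{I+J}f_i$ is algebraic over the field generated by the variables and the derivatives of lower rank. Only $O(s^{d-1})$ derivatives of $f_i$ of order at most $s$ are not of this form. This gives the bound. For independent functions, $\tau_s(f)=n\binom{s+d}d$.

(b) Since the Jacobian does not vanish, $f$ is algebraic over $\mathbb C(Q(f))$, and the derivatives of $f$ are rational functions of $f$ and of the derivatives of $Q(f)$. Hence $\tau_s(Q(f))=\tau_s(f)$.

Under a change of coordinates, the old and the new derivatives of $f$ of order at most $s$ generate the same field over the derivatives of $y$ of order at most $s$. So $\tau_s(f)$ changes by at most $\tau_s(y)$, and (a) applies.

(c) Differentiate (2) repeatedly. The derivatives of $u$ of order at most $s$ lie in the field generated by $u$, the derivatives of $v$ of order at most $s$, and the functions $(\partial^I\Phi_i)(v,u)$ with $|I|\le s$. Algebraic relations among the $\partial^I\Phi_i$ survive the substitution. Therefore
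$$\tau_s(v,u)\le\tau_s(v)+M+\sum_i\tau_s(\Phi_i).$$
If $v$ is the list of the variables, $\tau_s(v)$ is bounded, which gives the first assertion. If $d=3$ and $v$ also contains derivatives of $f_1,\dots,f_{n-1}$, we get $\tau_s(f)\le(n-1)\binom{s+3}3+O(s^2)$. So $f$ is not differentially independent. ∎

## References

1. R. Bañuelos and R. G. Smits, *Brownian motion in cones*, Probab. Theory Related Fields 108 (1997).
2. P. Bérard and G. Besson, *Spectres et groupes cristallographiques II : domaines sphériques*, Ann. Inst. Fourier 30 (1980).
3. D. Berghaus, B. Georgiev, H. Monien and D. Radchenko, *On Dirichlet eigenvalues of regular polygons*, arXiv:2103.01057.
4. B. Bogosel, V. Perrollaz, K. Raschel and A. Trotignon, *3D positive lattice walks and spherical triangles*, arXiv:1804.06245.
5. A. Bostan, K. Raschel and B. Salvy, *Non-D-finite excursions in the quarter plane*, J. Combin. Theory Ser. A 121 (2014).
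6. J. Dahne and B. Salvy, *Computation of tight enclosures for Laplacian eigenvalues*, arXiv:2003.08095.
7. M. Dauge, *Elliptic Boundary Value Problems on Corner Domains*, Lecture Notes in Math. 1341, Springer, 1988.
8. D. Denisov and V. Wachtel, *Random walks in cones*, Ann. Probab. 43 (2015).
9. L. Gohier, E. Humbert and K. Raschel, *Enumeration of walks in multidimensional orthants and reflection groups*, arXiv:2501.05654.
10. C. Hardouin and M. F. Singer, *Differential Galois theory of linear difference equations*, Math. Ann. 342 (2008); arXiv:0801.1493.
11. L. Hillairet, H. Jenne and K. Raschel, *Lattice walks confined to an octant in dimension 3: (non-)rationality of the second critical exponent*, arXiv:2112.03567.
12. L. Hillairet and C. Judge, *Spectral simplicity and asymptotic separation of variables*, Comm. Math. Phys. 302 (2011).
13. O. Hölder, *Über die Eigenschaft der Gammafunction keiner algebraischen Differentialgleichung zu genügen*, Math. Ann. 28 (1887).
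14. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.
15. V. Maz'ya, S. Nazarov and B. Plamenevskij, *Asymptotic Theory of Elliptic Boundary Value Problems in Singularly Perturbed Domains*, Birkhäuser, 2000.
16. Z. Nehari, *Conformal Mapping*, McGraw-Hill, 1952.
17. A. Ostrowski, *Über Dirichletsche Reihen und algebraische Differentialgleichungen*, Math. Z. 8 (1920).
18. S. Seto, G. Wei and X. Zhu, *Fundamental gaps of spherical triangles*, arXiv:2009.00229.
19. H. Walden and R. B. Kellogg, *Numerical determination of the fundamental eigenvalue for the Laplace operator on a spherical domain*, J. Engrg. Math. 11 (1977).
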